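\documentclass[11pt,twoside]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\E}{\mathscr{E}}
\renewcommand{\labelenumi}{{\rm (\roman{enumi})}}

\newtheorem{them}{Theorem}[section]
\newtheorem{pro}[them]{Proposition}
\newtheorem{lem}[them]{Lemma}
\newtheorem{conj}[them]{Conjecture}
\theoremstyle{definition}
\newtheorem{exa}[them]{Example}
\newtheorem{rem}[them]{Remark}

\begin{document}

\title[Fano 5-folds with nef tangent bundles: a short proof]{A short proof of the homogeneity of Fano 5-folds with nef tangent bundles and Picard numbers at least two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Watanabe's theorem that a Fano $5$-fold with nef tangent bundle and Picard number at least two is rational homogeneous. Two elementary identities for Segre classes replace the classification theorems for Fano bundles and for manifolds with two projective bundle structures.
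\end{abstract}

\maketitle

\section{Introduction}

Positivity of the tangent bundle is a strong condition on a projective manifold. By a theorem of S. Mori \cite{Mori}, ampleness holds only for projective spaces. Nefness holds for all homogeneous manifolds, and J. P. Demailly, T. Peternell and M. Schneider \cite{DPS} reduced its study to Fano manifolds. For these, F. Campana and T. Peternell had predicted that no other examples exist:

\begin{conj}[{\cite{CP}}]\label{CPC}
Every Fano manifold whose tangent bundle is nef is rational homogeneous.
\end{conj}

Dimension at most $4$ was settled in \cite{CP, CP2, CMSB, Mi, Mok, Hwang}. In dimension $5$, K. Watanabe \cite{W} treated Picard number $\rho_X>1$ and A. Kanemitsu \cite{Ka1} treated $\rho_X=1$. For dimension $6$, see \cite{Ka2, OAI}. A proof in all dimensions has been announced in a recent preprint of T. Jiang and J. Li \cite{JL}. The aim of this note is a short proof of Watanabe's theorem, including his list of manifolds.

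\begin{them}[{\cite[Theorem~1.2]{W}}; see Theorem~\ref{MT2}]\label{MT}
If $X$ is a complex Fano $5$-fold such that $T_X$ is nef and $\rho_X>1$, then $X$ is rational homogeneous.
\end{them}

The proof in \cite{W} starts from the full classification in dimension $\leq 4$ and examines the possible bases of two contractions. It relies on the classification of rank $2$ Fano bundles on $\PP^4$ and $Q^4$ \cite{APW} and on the geometry of Cayley bundles \cite{Ota}. It also uses theorems on manifolds with two projective bundle structures \cite{OW}, on Fano manifolds of large Picard number and ruled $5$-folds of index two \cite{NO}, and on images of quadrics \cite{PS}. Kanemitsu \cite[Section~3.1]{Ka3} sketched a shorter argument. It still uses \cite{APW, NO, OW}, and it adds the characterization of complete flag manifolds \cite{OSWW}. In \cite{JL}, the induction on the Picard number takes about eleven of more than $130$ pages, and it involves a case division by the type of the base and finite calculations.

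We use none of the results listed in the last paragraph, apart from the classification in dimension $\leq 4$ for {\it Picard number one}. That input is itself a special case of Theorem~\ref{MT}, as one sees by taking products with projective spaces. Our other input, shared with \cite{W} and \cite{Ka3}, is the smoothness of contractions together with its standard consequences. In particular, the $3$-folds and $4$-folds with $\rho_X>1$ of \cite{CP, CP2} are classified along the way.

Here is the idea. Suppose that $\rho_X=2$ and that $X$ is not a product. Let $f: X \rightarrow Y$ and $g: X \rightarrow Z$ be the two elementary contractions. Let $\nu$ be the degree of $K_{X/Y}$ on a line in a fiber of $g$, and define $\nu'$ symmetrically. Two identities for Segre classes (Lemma~\ref{segre}) show that $\nu$ and $\nu'$ are positive integers with $\nu\nu' \leq 2$. This forces each contraction to embed the fibers of the other as linear spaces, and then $X$ is the universal family of lines or planes in $Z$. No vector bundle has to be identified. When $\rho_X \geq 3$, the same two identities show that $X$ is a product.

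Several ingredients have earlier sources. Comparing two contractions is the strategy of \cite{CP2, W}. Numerical relations for powers of a relative canonical divisor are used in \cite{MOS}, \cite{W1}, \cite[Section~2]{Ka2} and \cite[Section~1]{Ka3}. For two $\PP^1$-fibrations, $-\nu$ and $-\nu'$ are the Cartan integers of \cite{MOSW}. According to its introduction, \cite{JL} also constrains two contractions by Chern numbers before recovering an incidence variety. Our splitting arguments adapt \cite[Propositions~4 and~5]{MOSW} and \cite[Proposition~3.1]{Ka2}. What we add is the uniform argument for Picard number two in Proposition~\ref{two}, and the use of the same identities to close the induction.

Section~2 states the results that we quote. Section~3 contains the two identities and a criterion for a product. Theorem~\ref{MT} is proved in Section~4.

All varieties are complex and projective unless they are introduced as open subsets or their quotients. Classes of cycles are taken in rational cohomology. A {\it contraction} is a surjective morphism with connected fibers onto a normal variety. It is {\it elementary} if it contracts exactly one extremal ray of the cone of curves $NE(X)$. A {\it smooth $\PP^a$-fibration} is a smooth morphism all of whose fibers are $\PP^a$. We write $Q^d$ for the smooth quadric of dimension $d$, and $K_{X/Y}=K_X-f^{\ast}K_Y$ for a morphism $f: X \rightarrow Y$ of manifolds.

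\section{Known results on Fano manifolds with nef tangent bundles}

Recall that a Fano manifold is simply connected, that its cone of curves is polyhedral, and that every face of this cone has a contraction.

\begin{them}\label{sm}
Let $X$ be a Fano manifold with nef tangent bundle. Every contraction of $X$ is smooth, and its target and its fibers are Fano manifolds with nef tangent bundles. The fibers of an elementary contraction have Picard number one.
\end{them}

\begin{proof}
Smoothness is \cite[Theorem~5.2]{DPS} and \cite[Theorem~4.4]{SolW}. For the target and the fibers, see \cite[Corollary~2.9]{KMM}, \cite[Proposition~2.11]{CP} and \cite[Lemma~3.3, Remark~3.7]{Casa}. These facts are collected in \cite[Proposition~4]{MOSW}.
\end{proof}

\begin{them}[{\cite{CP, CMSB, Mi, Mok, Hwang}}]\label{one}
A Fano manifold of dimension $d \leq 4$ with nef tangent bundle and Picard number one is $\PP^d$, $Q^3$ or $Q^4$.
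\end{them}

The cone $NE(X)$ is known to be simplicial \cite[Proposition~4]{MOSW}. We need only one case of this, and we recall the argument.

\begin{lem}\label{cone}
If $X$ is a Fano manifold with nef tangent bundle and $\rho_X=3$, then $NE(X)$ has exactly three extremal rays.
\end{lem}

\begin{proof}
It suffices to show that any two extremal rays $R$ and $R'$ lie on a common proper face. All rational curves on $X$ are free, so a rational curve of minimal degree in an extremal ray moves in a proper covering family. Choose such families for $R$ and $R'$. By \cite[IV.4.16]{Ko}, there is a proper morphism $X^0 \rightarrow W$ from a dense open subset of $X$ whose fibers are the classes of points joined by chains of these curves. Here $W$ is not a point, since otherwise $\rho_X \leq 2$ by \cite[IV.3.13.3]{Ko}. Let $D \subset X$ be the closure of the preimage of a prime divisor of $W$, chosen so that this preimage is a divisor. Then $D$ misses a general fiber, so it is zero on $R$ and $R'$. It is nef because every extremal ray contains a covering family. Thus $D$ supports the required face.
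\end{proof}

\section{Manifolds with smooth $\PP^a$-fibrations}

\begin{exa}[Families of linear spaces]\label{flag}
For a projective space or a quadric $Z$, let $M_a(Z)$ be the variety of $a$-dimensional linear spaces in $Z$, and put
\[
U_a(Z):=\{(\Lambda, z) \in M_a(Z) \times Z \mid z \in \Lambda\}.
\]
We shall meet the following four cases.
\[
\begin{array}{c|c|c|l}
U_a(Z) & \dim U_a(Z) & M_a(Z) & \text{notation of \cite{W}} \\ \hline
U_1(\PP^2) & 3 & \PP^2 & \PP(T_{\PP^2}) \\
U_1(Q^3) & 4 & \PP^3 & \PP(\mathscr{N})=\PP(\mathscr{S}) \\
U_1(\PP^3) & 5 & Q^4 & \PP(\mathscr{S}_i) \\
U_2(\PP^3) & 5 & \PP^3 & \PP(T_{\PP^3})
\end{array}
\]
Each is a rational homogeneous manifold under ${\rm Aut}(Z)$. It has Picard number two, and its elementary contractions are the two projections. For $U_1(\PP^2)$ and $U_1(Q^3)$, both projections are smooth $\PP^1$-fibrations. In these two cases any two points are joined by a chain of fibers of the projections, because any two points of $Z$ are joined by a chain of lines.
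\end{exa}

The next two identities are standard for the projectivization of a vector bundle. We prove them in the form we need.

\begin{lem}\label{segre}
Let $f: X \rightarrow Y$ be a smooth $\PP^a$-fibration of projective manifolds, and let $L$ be a $\QQ$-divisor of degree one on the lines in its fibers. Put $s_i:=f_{\ast}(L^{a+i})$. Then:
\begin{enumerate}
\item $K_{X/Y}=f^{\ast}s_1-(a+1)L$;
\item if $a=1$, then $s_1^3=2s_1s_2-s_3$.
\end{enumerate}
\end{lem}

\begin{proof}
By the Leray--Hirsch theorem, $1, L, \dots, L^a$ is a basis of $H^{\ast}(X, \QQ)$ over $H^{\ast}(Y, \QQ)$.

(i) Write $-K_{X/Y}=(a+1)L-f^{\ast}D$. Then
\[
f_{\ast}\big((-K_{X/Y})^{a+1}\big)=(a+1)^{a+1}(s_1-D).
\]
We have to show that the divisor class on the left has degree zero on every curve. After base change we may assume that $Y$ is a smooth curve, so that $X=\PP(\E)$ by Tsen's theorem. The left side does not depend on $L$, so we may take $L$ to be the tautological class. In that case $s_1=D=c_1(\E)$.

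(ii) Write $L^2=f^{\ast}\alpha \cdot L-f^{\ast}\beta$. Multiplying by $1$, $L$, $L^2$ and pushing forward gives $s_1=\alpha$, $s_2=\alpha s_1-\beta$ and $s_3=\alpha s_2-\beta s_1$. Now eliminate $\alpha$ and $\beta$.
\end{proof}

The following is a variant of \cite[Lemma~4.1]{NO}. Its proof combines the arguments of \cite[Proposition~3.1]{Ka2} and \cite[Proposition~5]{MOSW}.

\begin{lem}\label{prod}
Let $X$ be a Fano manifold with nef tangent bundle and $f: X \rightarrow Y$ a smooth $\PP^a$-fibration. Let $g: X \rightarrow Z$ be a contraction which is finite on the fibers of $f$. If $\dim Z=a$, then $X \cong Y \times \PP^a$.
\end{lem}

\begin{proof}
In Lemma~\ref{segre}, take for $L$ the pullback of a suitable ample $\QQ$-divisor on $Z$. Then $L^{a+1}=0$, so $K_{X/Y}=-(a+1)L$. Let $G$ be a fiber of $g$. It is smooth and connected of dimension $\dim Y$, and $f|_G: G \rightarrow Y$ is finite. The ramification divisor of $f|_G$ has class $K_{X/Y}|_G=0$, so it is empty. As $Y$ is simply connected, $f|_G$ is an isomorphism. Hence $(f,g): X \rightarrow Y \times Z$ is a bijective morphism of manifolds, and so an isomorphism. In particular $Z \cong \PP^a$.
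\end{proof}

\section{Proof of Theorem~\ref{MT}}

We prove the following statement, which is suited to induction on the dimension.

\begin{them}\label{MT2}
Let $X$ be a Fano manifold of dimension $n \leq 5$ with nef tangent bundle. If $n=5$, assume that $\rho_X>1$. Then $X$ is a product of one or more factors taken from
\[
\PP^1,\ \PP^2,\ \PP^3,\ \PP^4,\ Q^3,\ Q^4,\ U_1(\PP^2),\ U_1(Q^3),\ U_1(\PP^3),\ U_2(\PP^3).
\]
Consequently $X$ is rational homogeneous.
\end{them}

The $5$-dimensional products are exactly the fourteen manifolds listed in \cite[Theorem~4.1]{W}. The case $\rho_X=1$ is Theorem~\ref{one}, so two cases remain.

\subsection{Case where $\rho_X=2$}

\begin{pro}\label{two}
Theorem~\ref{MT2} holds if $\rho_X=2$.
\end{pro}

\begin{proof}
Let $f: X \rightarrow Y$ and $g: X \rightarrow Z$ be the elementary contractions, of relative dimensions $a \leq b$, and put $m:=\dim Z=n-b$. By Theorems~\ref{sm} and~\ref{one}, $Y$, $Z$ and all the fibers are projective spaces or quadrics of Picard number one. The morphism $(f,g): X \rightarrow Y \times Z$ is finite, so $a \leq m$. Hence $2a \leq a+b \leq 5$, and $f$ is a smooth $\PP^a$-fibration with $a \leq 2$. If $m=a$, we conclude by Lemma~\ref{prod}. From now on let $m>a$.

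\medskip
{\it Step 1. Intersection numbers.}
Let $l$ be a line in a fiber of $f$, and $l'$ a line in a fiber of $g$. Let $H=f^{\ast}H_Y$ and $L=g^{\ast}H_Z$ be pullbacks of ample $\QQ$-divisors, normalized by $H \cdot l'=L \cdot l=1$. Put
\[
\nu:=K_{X/Y} \cdot l', \qquad \nu':=K_{X/Z} \cdot l, \qquad e_k:=L^k \cdot H^{n-k}.
\]
Both $\nu$ and $\nu'$ are integers, and $e_k=0$ for $k>m$.

Moreover $e_k>0$ for $a \leq k \leq m$. Indeed, fix a fiber $F$ of $f$, and let $V \subset Z$ be cut out by $k$ general hyperplanes through a point of $g(F)$. Then $g^{-1}(V)$ represents a positive multiple of $L^k$ and meets $F$ in a finite nonempty set. So $f$ is generically finite on one of its components, which gives $e_k>0$.

Since $\rho_Y=1$, intersecting Lemma~\ref{segre}~(i) with $l'$ shows that $s_1=\nu H_Y$. Multiply this equality, and the one in Lemma~\ref{segre}~(ii), by the complementary powers of $H_Y$. We get
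\begin{align}
e_{a+1}&=\nu e_a, \label{A}\\
\nu^3e_1&=2\nu e_3-e_4 \qquad \text{if $a=1$ and $n \geq 4$.} \label{B}
\end{align}
By (\ref{A}), $\nu>0$. If $b \geq 3$, then $(a,m,n)=(1,2,5)$ and $e_3=e_4=0$, which contradicts (\ref{B}). So $b \leq 2$, and $g$ is a smooth $\PP^b$-fibration. The analogue of (\ref{A}) for $g$ reads
\begin{equation}\label{C}
e_{m-1}=\nu' e_m.
\end{equation}
In particular $\nu'>0$.

\medskip
{\it Step 2. The positive integer $t:=\nu\nu'$ is at most $2$.}
Since $a<m \leq 5-a$, there are three cases.
\begin{itemize}
\item[(A)] $m=a+1$. By (\ref{A}) and (\ref{C}), $e_m=te_m$. Hence $t=1$.
\item[(B)] $a=1$ and $m=3$. Here $e_4=0$, so (\ref{B}), (\ref{A}) and (\ref{C}) give $2e_3=\nu^2e_1=\nu e_2=te_3$. Hence $t=2$.
\item[(C)] $a=1$ and $m=4$. Here $b=1$ and $n=5$. By (\ref{B}) and (\ref{C}), $\nu^3e_1=(2t-1)e_4$. Exchanging $f$ and $g$ gives $(\nu')^3e_4=(2t-1)e_1$. Thus $t^3=(2t-1)^2$. As $t$ is prime to $2t-1$, we get $t=1$.
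\end{itemize}

\medskip
{\it Step 3. The fibers are linear spaces.}
We have $-K_X \cdot l=a+1$ and $-K_X \cdot l'=b+1$. Therefore
\[
-K_Z \cdot g_{\ast}l=a+1+\nu' \leq 5, \qquad -K_Y \cdot f_{\ast}l'=b+1+\nu \leq 5.
\]
Since $\dim Y \geq \dim Z \geq 2$, the Fano indices of $Y$ and $Z$ are at least $3$. So the cycles $g_{\ast}l$ and $f_{\ast}l'$ have degree one. It follows that each of $f$ and $g$ maps the fibers of the other isomorphically onto linear spaces, and that $Z$ has index $a+1+\nu'$.

In case (C) this index is $3$, which is impossible for $\PP^4$ and $Q^4$. In case (A) it is $m+1$, so $Z=\PP^{a+1}$. In case (B) with $b=1$, we may exchange $f$ and $g$ so that $\nu'=1$; then $Z=Q^3$ and $\dim Y=3$. In case (B) with $b=2$, we have $Z=\PP^3$ or $Q^3$, and $\dim Y=4$. Thus the pair $(Z,a)$ always appears in Example~\ref{flag}, and
\begin{equation}\label{D}
\dim M_a(Z) \leq \dim Y.
\end{equation}

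\medskip
{\it Step 4. Conclusion.}
By Step~3, $(f,g)$ embeds $X$ in $Y \times Z$ as a family of $a$-dimensional linear spaces in $Z$. Let $\varphi: Y \rightarrow M_a(Z)$, $y \mapsto g(f^{-1}(y))$, be its classifying morphism. It is nonconstant because $m>a$, and hence finite because $\rho_Y=1$. On the other hand, the set
\[
\varphi^{-1}(\Lambda)=\bigcap_{z \in \Lambda} f(g^{-1}(z))
\]
is an intersection of linear spaces, again by Step~3. Being finite, it has at most one point. So $\varphi$ is injective. Since $M_a(Z)$ is smooth and irreducible, (\ref{D}) shows that $\varphi$ is an isomorphism. Therefore $X \cong U_a(Z)$.
\end{proof}

\subsection{Case where $\rho_X \geq 3$}

The next proposition completes the proof of Theorem~\ref{MT2} by induction on $n$, since the factor $Y$ in it is a Fano manifold of dimension less than $n$ with nef tangent bundle.

\begin{pro}\label{three}
Assume that Theorem~\ref{MT2} holds in dimensions less than $n$. If $\rho_X \geq 3$, then $X \cong Y \times \PP^a$ for some manifold $Y$, where $a=1$ or $2$.
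\end{pro}

\begin{proof}
Suppose first that there is a contraction $g: X \rightarrow \PP^1$. Let $f$ be the contraction of an extremal ray which $g$ does not contract. The fibers of $f$ are finite over $\PP^1$, so $f$ is a smooth $\PP^1$-fibration and Lemma~\ref{prod} applies.

Now suppose that $X$ has no contraction onto $\PP^1$. The target of any elementary contraction of $X$ has dimension at most $4$, Picard number at least $2$, and no factor $\PP^1$. By induction it is
\[
U_1(\PP^2), \quad U_1(Q^3) \quad \text{or} \quad \PP^2 \times \PP^2.
\]
In particular $\rho_X=3$. By Lemma~\ref{cone}, $NE(X)$ has three extremal rays $R_1$, $R_2$, $R_3$. For $\{i,j,k\}=\{1,2,3\}$, let $f_i: X \rightarrow Y_i$ be the contraction of $R_i$, and $g_i: X \rightarrow Z_i$ that of $R_j+R_k$. Then $(f_i,g_i)$ is finite, and the induced morphisms $Y_i \rightarrow Z_j$ and $Y_i \rightarrow Z_k$ are the two elementary contractions of $Y_i$.

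We claim that some $Y_i$ is not $\PP^2 \times \PP^2$. Otherwise $n=5$, every $Z_i$ is $\PP^2$, and every $f_i=(g_j,g_k)$ is a smooth $\PP^1$-fibration. Put $L_i:=g_i^{\ast}\OO(1)$, and apply Lemma~\ref{segre}~(ii) to $f_1$ and the appropriate positive multiple of $L_1$. Since $L_1^3=0$, we get $s_1^3=0$. The degrees of $s_1$ on lines in the two factors of $Y_1=Z_2 \times Z_3$ are positive multiples of $L_1^2L_3^2L_2$ and $L_1^2L_2^2L_3$. Both numbers are positive, because $L_1^2L_3^2$ and $L_1^2L_2^2$ are the classes of fibers of $f_2$ and $f_3$, respectively. So $s_1$ is ample on the $4$-fold $Y_1$, which contradicts $s_1^3=0$.

We may therefore assume that $Y_1$ is $U_1(\PP^2)$ or $U_1(Q^3)$. Then $f_1$ has relative dimension $a \leq 2$, so it is a smooth $\PP^a$-fibration. We finish with the chain argument of \cite[Proposition~5]{MOSW}. A fiber of $f_2$ is contracted by $g_3$ but not by $f_1$, so $f_1$ maps it onto a fiber of the $\PP^1$-fibration $Y_1 \rightarrow Z_3$. Let $G$ be a fiber of $g_1$. It is a union of fibers of $f_2$, so $f_1(G)$ is a union of fibers of $Y_1 \rightarrow Z_3$. In the same way, $f_1(G)$ is a union of fibers of $Y_1 \rightarrow Z_2$. By Example~\ref{flag}, it follows that $f_1(G)=Y_1$. As $f_1$ is finite on $G$, we get $\dim G=\dim Y_1$, that is, $\dim Z_1=a$. Now Lemma~\ref{prod} applies to $f_1$ and $g_1$.
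\end{proof}

\end{document}
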